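# A short proof of the Casazza–Kalton theorem on complemented unconditional basic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza and Kalton showed that a complemented, lattice anti-Euclidean unconditional basic sequence in a Banach sequence space $Y$ is equivalent to a complemented disjoint sequence in a finite power of $Y$. We give a short elementary proof of this theorem and of its nonatomic and quantitative forms. The main step uses only one expectation and the inequalities of Jensen and Cauchy–Schwarz. The number of copies of $Y$ is linear in the dimension of the excluded Euclidean sublattice.

## 1. Introduction

An unconditional basis of a Banach space is called unique if, up to normalization, permutation and equivalence, the space has no other. Among spaces with a symmetric basis this happens exactly for $c_0$, $\ell_1$ and $\ell_2$ [11], [13]. Bourgain, Casazza, Lindenstrauss and Tzafriri [5] found further examples, and Casazza and Kalton [6] added Tsirelson space and certain Nakano spaces. The main theorem of [6], its Theorem 3.5, reduces the study of complemented lattice anti-Euclidean unconditional basic sequences to that of disjoint sequences. Its method was developed further in [7], [4] and [1]; a recent account of the subject is in [2].

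The purpose of this note is to prove that theorem simply, along with its nonatomic and quantitative companions. They appear below as Theorems 3.4, 3.5 and 3.6, numbered as in [6].

The closest earlier argument is the original one, which derives from work of Kalton [10] and Hernández and Kalton [9], and we know of no simplification of it in the literature. We keep its outline. A sequence of weights is factorized by Lozanovskii's theorem, the indices are partitioned at random, and a trace estimate detects Euclidean sublattices. A Hahn–Banach argument, of a kind going back to Dor [8], then produces the supports.

The difficult part of [6] is its Lemmas 3.2 and 3.3. There the partition must split two square functions almost evenly, in all directions of $\ell_2^m$ at once, on a large set. This takes a net of $5^m$ points, a variance computation, a union bound, and several truncations of the functions and of the index set.

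Our observation is that an even splitting is unnecessary. If each class of the partition is divided by the square root of its own pointwise weight, the required upper $\ell_2$-estimates hold for *every* partition. Only one number remains to be controlled, and its expectation is immediate. This is Lemma 3.2, which replaces both lemmas of [6]. The number of copies of $Y$ drops from exponential to linear in the excluded dimension. We also use Khintchine's inequality in place of the Grothendieck–Krivine inequality, which is a standard substitution, and Lyapunov's convexity theorem in place of Dor's theorem.

Section 3 contains the proof. Like the proof in [6], it treats functionals as functions, and so applies to order-continuous spaces. Section 4 is a supplement which covers the nonseparable sequence spaces allowed by the wording of [6].

## 2. Definitions and notation

Scalars are real and measures are $\sigma$-finite. A **Köthe function space** on $(\Omega,\mu)$ is an order ideal $Y$ of measurable functions with a complete lattice norm. If $Y$ is order-continuous, then $Y^*$ is also such a space, under the pairing $\int fg\,d\mu$. We give $Y^N$ the norm of the $\ell_2$-sum.

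A **sequence space** $X$ is a Köthe function space on $I=\mathbb N$ or $I=\{1,\dots,d\}$ whose unit vectors $e_n$ have norm one. As in [6], there are two kinds. Either $(e_n)$ is a basis, and $X$ is separable and order-continuous; or $X$ is **maximal**, that is, it consists of all sequences whose finite sections are bounded in norm, with the supremum as norm. We write $c_{00}$ for the finitely supported sequences on $I$, regarded as vectors or as functionals. An unconditional basic sequence $(f_n)$, once normalized, induces a separable sequence space with norm $\sup_\pm\|\sum\pm a_nf_n\|$.

We say that $X$ contains a **$C$-complemented lattice copy of $\ell_2^r$** if there are a lattice homomorphism $R\colon\ell_2^r\to X$ and an operator $Q\colon X\to\ell_2^r$ with $QR=\mathrm{Id}$ and $\|Q\|\|R\|\le C$. A family of sequence spaces is **lattice anti-Euclidean** if for every $C$ there is an $r$ such that no member contains such a copy. This is the formulation by complemented sublattices that is given and used in [6]. The term applies also to a single space, and to a basic sequence through the space it induces.

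We need two classical facts. For sequences of functions $(f_n)$, $(g_n)$ and $a,b\in c_{00}$, put
$$F_a=\Big(\sum a_n^2f_n^2\Big)^{1/2},\qquad G_b=\Big(\sum b_n^2g_n^2\Big)^{1/2}.$$
Khintchine's inequality (with the constant from [16]) gives $F_a\le\sqrt2\,\operatorname{Ave}_\pm|\sum\pm a_nf_n|$ pointwise. Hence, if $\|\sum a_nf_n\|_Y\le M\|a\|_X$ and $\|\sum b_ng_n\|_{Y^*}\le M\|b\|_{X^*}$ for all $a,b\in c_{00}$, the triangle inequality yields
$$\|F_a\|_Y\le\sqrt2M\|a\|_X,\qquad \|G_b\|_{Y^*}\le\sqrt2M\|b\|_{X^*}.\tag{2.1}$$
Compare [12, Theorem 1.d.6].

The second fact is Lozanovskii's factorization [14] in finite dimensions. *If $\zeta\in c_{00}$, $\zeta\ge0$ and $\sum\zeta_n=1$, then $\zeta_n=\xi_n\eta_n$, where $\xi,\eta\ge0$ have the same support as $\zeta$ and $\|\xi\|_X,\|\eta\|_{X^*}\le1$.* We recall the usual proof. Let $\xi$ maximize $\prod\xi_n^{\zeta_n}$ over the nonnegative vectors of the unit ball supported in $\operatorname{supp}\zeta$. Differentiating the logarithm along the segment from $\xi$ to any other such vector $x$ gives $\sum\zeta_nx_n/\xi_n\le1$. So $\eta=\zeta/\xi$ works.

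## 3. Complemented unconditional basic sequences

We begin with the trace estimate, a form of [6, Lemma 3.1].

**Lemma 3.1.** *Suppose the sequence space $X$ contains no $4L^2$-complemented lattice copy of $\ell_2^r$. Let $J_1,\dots,J_m$ be disjoint finite sets, and let $u_k,v_k\ge0$ be supported in $J_k$ and satisfy*
$$\Big\|\sum c_ku_k\Big\|_X\le L\|c\|_2,\qquad\Big\|\sum c_kv_k\Big\|_{X^*}\le L\|c\|_2\qquad(c\in\mathbb R^m).$$
*Then $\sum_k\langle u_k,v_k\rangle\le rL^2+m/4$.*

*Proof.* Each term is at most $L^2$, so it suffices to show that fewer than $r$ terms exceed $1/4$. Suppose that $r$ of them do, say the first $r$. Put $Rc=\sum_{k\le r}c_ku_k$ and $Qx=\big(\langle x,v_k\rangle/\langle u_k,v_k\rangle\big)_{k\le r}$. Then $R$ is a lattice homomorphism, $QR=\mathrm{Id}$, $\|R\|\le L$ and, by duality, $\|Q\|\le4L$. This contradicts the hypothesis. ∎

Let $\mathcal P$ be the set of sequences $(p_n)_{n\in I}$ of nonnegative measurable functions on $(\Omega,\mu)$ with $\sum p_n\le1$. The next lemma is the main step.

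**Lemma 3.2.** *Let $X$ be a sequence space, let $f_n,g_n\ge0$ be measurable functions, and put $h_n=f_ng_n$. Suppose that $\int h_n\,d\mu=1$ for all $n\in I$ and that*
$$\int F_aG_b\,d\mu\le K\|a\|_X\|b\|_{X^*}\qquad(a,b\in c_{00}).\tag{3.1}$$
*Suppose that $X$ contains no $8K^2$-complemented lattice copy of $\ell_2^r$, and let $m\ge8K^2r$ be an integer. Then for each $\zeta\in c_{00}$ with $\zeta\ge0$ and $\sum\zeta_n=1$ there is $(p_n)\in\mathcal P$ such that*
$$\sum_n\zeta_n\int p_nh_n\,d\mu\ge\frac1m.$$

*Proof.* Factorize $\zeta=\xi\eta$ as in Section 2 and define, with $0/0=0$,
$$p_n=\frac12\left(\frac{\xi_n^2f_n^2}{F_\xi^2}+\frac{\eta_n^2g_n^2}{G_\eta^2}\right).$$
Then $(p_n)\in\mathcal P$. Let $\tau=\sum\zeta_n\int p_nh_n\,d\mu$. From now on $n$ runs over $\operatorname{supp}\zeta$.

Assign each $n$, independently and uniformly, to one of $m$ classes $J_1,\dots,J_m$. Put
$$P_k=\sum_{n\in J_k}p_n,\qquad s_n=\int P_kh_n\,d\mu\quad(n\in J_k).$$
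Any other index falls in the class of $n$ with probability $1/m$, so $\mathbb E\,s_n\le\int p_nh_n\,d\mu+1/m$. We may therefore fix a partition with
$$\sum\zeta_ns_n\le\tau+\frac1m.\tag{3.2}$$

For $n\in J_k$ we have $P_k\ge p_n>0$ wherever $h_n>0$. Thus $s_n>0$, and Jensen's inequality for the probability measure $h_n\,d\mu$ gives
$$s_n^{-1/2}\le\int P_k^{-1/2}f_ng_n\,d\mu,\tag{3.3}$$
where $P_k^{-1/2}$ is read as $0$ on $\{P_k=0\}$. Also $\xi_n^2f_n^2\le2p_nF_\xi^2$, so that pointwise
$$\sum_{n\in J_k}\big(P_k^{-1/2}\xi_nf_n\big)^2\le2F_\xi^2.\tag{3.4}$$

Now let
$$u_k=\sum_{n\in J_k}s_n^{-1/2}\xi_ne_n,\qquad v_k=\sum_{n\in J_k}s_n^{-1/2}\eta_ne_n.$$
Take $c\in\mathbb R^m$ and $b\in c_{00}$. By (3.3), then Cauchy–Schwarz with (3.4), and finally (3.1),
$$\begin{aligned}
\Big|\Big\langle\sum_kc_ku_k,\,b\Big\rangle\Big|
&\le\int\sum_k\sum_{n\in J_k}\big(|c_k|P_k^{-1/2}\xi_nf_n\big)\big(|b_n|g_n\big)\,d\mu\\
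&\le\sqrt2\,\|c\|_2\int F_\xi G_b\,d\mu\ \le\ \sqrt2K\|c\|_2\|b\|_{X^*}.
\end{aligned}$$
Hence $\|\sum c_ku_k\|_X\le\sqrt2K\|c\|_2$. Exchanging $(\xi,f)$ with $(\eta,g)$ gives $\|\sum c_kv_k\|_{X^*}\le\sqrt2K\|c\|_2$.

By (3.2), the convexity of $1/s$, and Lemma 3.1 with $L=\sqrt2K$,
$$\frac1{\tau+1/m}\le\sum_n\frac{\zeta_n}{s_n}=\sum_k\langle u_k,v_k\rangle\le2K^2r+\frac m4\le\frac m2.$$
Therefore $\tau\ge1/m$. ∎

**Lemma 3.3.** *Under the hypotheses of Lemma 3.2 there are measurable sets $A_n\subset\{h_n>0\}$ such that $\sum_n\chi_{A_n}\le2m$ and $\int_{A_n}h_n\,d\mu\ge1/(2m)$ for every $n$.*

*Proof.* The set $\mathcal P$ is convex, and compact in the product of the weak\* topologies of $L_\infty(\mu)$. So
$$D=\Big\{\Big(\int p_nh_n\,d\mu\Big)_{n\in I}:(p_n)\in\mathcal P\Big\}$$
is a compact convex subset of $\mathbb R^I$. Suppose $D$ misses the closed convex set $W=[1/m,\infty)^I$. By the Hahn–Banach theorem some $\zeta\in c_{00}$ satisfies $\sup_D\zeta<\inf_W\zeta$. This forces $\zeta\ge0$ and $\zeta\ne0$. After scaling so that $\sum\zeta_n=1$, it reads $\sup_D\zeta<1/m$, contrary to Lemma 3.2.

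Hence there is $(p_n)\in\mathcal P$ with $\int p_nh_n\,d\mu\ge1/m$ for all $n$. Let $A_n=\{p_n\ge1/(2m),\ h_n>0\}$. No point lies in more than $2m$ of these sets, and $1/m\le\int p_nh_n\,d\mu\le\int_{A_n}h_n\,d\mu+1/(2m)$. ∎

We now state the two theorems, followed by the quantitative result from which they are deduced.

**Theorem 3.4.** *In a nonatomic order-continuous Banach lattice $Y$, every complemented lattice anti-Euclidean unconditional basic sequence is equivalent to a complemented disjoint sequence in $Y$.*

**Theorem 3.5.** *In a Banach sequence space $Y$, every complemented lattice anti-Euclidean unconditional basic sequence is equivalent to a complemented disjoint sequence in $Y^N$, for some $N$.*

**Theorem 3.6.** *Let $\mathcal X$ be a lattice anti-Euclidean family of sequence spaces and let $M\ge1$. Choose $r$ so that no member of $\mathcal X$ contains a $32M^6$-complemented lattice copy of $\ell_2^r$, and put*
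$$N=2\lceil32M^6r\rceil,\qquad C=2M^3N^2.$$
*Let $X\in\mathcal X$, let $Y$ be an order-continuous Köthe function space on $(\Omega,\mu)$, and let $S\colon X\to Y$ and $T\colon Y\to X$ have norm at most $M$. Write $f_n=Se_n$ and $g_n=T^*e_n$. Let $E_n$ be measurable sets, not necessarily disjoint, with $\int_{E_n}|f_ng_n|\,d\mu\ge1/M$.*

*(1) There are sets $A_{kn}\subset E_n$ $(1\le k\le N,\ n\in I)$, pairwise disjoint when either index is fixed, such that the disjoint sequence $f_n'=(f_n\chi_{A_{kn}})_{k=1}^N$ is $C$-complemented in $Y^N$ and $C$-equivalent to $(e_n)$.*

*(2) If $\mu$ is nonatomic, there are disjoint sets $B_n\subset E_n$ such that $(f_n\chi_{B_n})$ is $C$-complemented in $Y$ and $C$-equivalent to $(e_n)$.*

*Proof.* Let $\beta_n=\int_{E_n}|f_ng_n|\,d\mu$. By (2.1), the functions $\beta_n^{-1}|f_n|\chi_{E_n}$ and $|g_n|$ satisfy the hypotheses of Lemma 3.2 with $K=2M^3$ and $m=N/2$. Lemma 3.3 gives sets $A_n\subset E_n\cap\{f_ng_n\ne0\}$ with
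$$\sum_n\chi_{A_n}\le N,\qquad\gamma_n:=\int_{A_n}|f_ng_n|\,d\mu\ge\frac1{MN}.\tag{3.5}$$
For $\omega\in\Omega$ let $\sigma(\omega)=\{n:\omega\in A_n\}$, a set with at most $N$ elements.

(1) Let $A_{kn}$ be the set of $\omega$ for which $n$ is the $k$th smallest element of $\sigma(\omega)$. These sets have the stated disjointness properties, and $\bigcup_kA_{kn}=A_n$. Put $g_n'=(\operatorname{sgn}(f_n)|g_n|\chi_{A_{kn}})_{k=1}^N$, so that $\langle f_j',g_n'\rangle=\gamma_n\delta_{jn}$. By disjointness, each of the $N$ components of $\sum a_nf_n'$ is bounded in modulus by $F_a$, and each component of $\sum b_ng_n'$ by $G_b$. So (2.1) gives
$$\Big\|\sum a_nf_n'\Big\|\le\sqrt{2N}M\|a\|_X,\qquad\Big\|\sum b_ng_n'\Big\|\le\sqrt{2N}M\|b\|_{X^*}.\tag{3.6}$$

The first inequality defines $U\colon[e_n]\to Y^N$ with $Ue_n=f_n'$ and $\|U\|\le\sqrt{2N}M$. Let $Vy=(\gamma_n^{-1}\langle y,g_n'\rangle)_n$. By order-continuity, the vectors $y\in Y^N$ that meet only finitely many of the disjoint supports of the $g_n'$ are dense. For these, $Vy\in c_{00}$, and the second inequality gives $\|Vy\|_X\le MN\cdot\sqrt{2N}M\|y\|$ by duality. Thus $V$ maps $Y^N$ boundedly into $[e_n]$. Since $VU=\mathrm{Id}$ and $\|U\|\|V\|\le C$, this proves (1).

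(2) Lyapunov's convexity theorem [15, Theorem 5.5] implies that, given $s$ finite nonatomic measures, any measurable set can be cut into $s$ pieces, each carrying the fraction $1/s$ of each measure. The function $\sigma$ takes only countably many values. For each nonempty value $\sigma_0$, cut the set $\{\sigma=\sigma_0\}$ in this way for the measures $|f_ng_n|\,d\mu$, $n\in\sigma_0$, and give one piece to each $n\in\sigma_0$. Let $B_n$ be the union of the pieces given to $n$.

The sets $B_n\subset A_n$ are disjoint, and $\int_{B_n}|f_ng_n|\,d\mu\ge\gamma_n/N\ge1/(MN^2)$. The construction in (1), with one copy of $Y$ and the sets $B_n$, now gives $\|U\|\le\sqrt2M$ and $\|V\|\le\sqrt2M^2N^2$. ∎

*Proof of Theorem 3.4, and of Theorem 3.5 for separable $Y$.* Normalize the given sequence $(f_n)$. In Theorem 3.4 we may replace $Y$ by the band generated by $(f_n)$, which is complemented and has a weak unit. An order-continuous Banach lattice with a weak unit is order isometric to a Köthe function space on a probability space [12, Theorem 1.b.14], and the measure is nonatomic because the lattice is.

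In both theorems, let $X$ be the sequence space induced by $(f_n)$ and let $Se_n=f_n$. Since $[f_n]$ is complemented, there is $T\colon Y\to X$ with $TS=\mathrm{Id}$, and then $\int f_ng_n\,d\mu=1$. Apply Theorem 3.6 with $\mathcal X=\{X\}$ and $E_n=\Omega$. ∎

*Remarks.* The linear dependence of $m$ on $r$ in Lemma 3.2 cannot be improved. Take $X=\ell_2^{r-1}$ and $f_n=g_n=1$ on a probability space. Then $K=1$, and for constant $\zeta$ the sum in the lemma is at most $1/(r-1)$.

We also recover [6, Lemma 3.3], which is used again in the finite-dimensional applications of that paper. In the setting of Theorem 3.6, let $0\le h_n\le|f_ng_n|$ with $\int h_n\,d\mu\ge1/M$. Apply Lemma 3.2 to the functions $h_n/(|g_n|\int h_n\,d\mu)$ and $|g_n|$. Since a maximum dominates a convex combination, we get
$$\int\max_n|\alpha_n|h_n\,d\mu\ge\frac2{MN}\sum|\alpha_n|\qquad(\alpha\in c_{00}).$$

## 4. Nonseparable sequence spaces

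When $Y$ is a nonseparable sequence space, the functionals $T^*e_n$ need not be sequences. This case is not addressed by the proof in [6]. It follows from the same lemmas by a limiting argument.

*Proof of Theorem 3.5 for maximal $Y$.* Let $X,S,T,f_n,g_n$ be as in the last proof. Put $M=2\max(\|S\|,\|T\|)$ and take $N$ from Theorem 3.6. We have $Y=Z^*$, where $Z$ is the closure of $c_{00}$ in $Y^*$. We use the following classical results, all of which can be found in [3].

First, the basis of $X$ is boundedly complete. Otherwise $X$ would contain $c_0$ (James), necessarily complemented (Sobczyk), whereas no dual space has a complemented copy of $c_0$.

Second, by the principle of local reflexivity, for each $d$ there is an operator of norm at most $2$ from $[g_n]_{n\le d}\subset Z^{**}$ into $Z$ which preserves the pairings with $f_1,\dots,f_d$. Truncating the images of the $g_n$ far enough out, we obtain $g_1^d,\dots,g_d^d\in c_{00}$ with
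$$\Big\|\sum_{n\le d}b_ng_n^d\Big\|_{Y^*}\le M\|b\|_{X^*},\qquad\langle f_n,g_n^d\rangle\ge\frac12\ge\frac1M.$$

The derivation of (3.5) uses only (2.1) and Lemma 3.3, so it applies to $[e_n]_{n\le d}$ and these functions. It yields finite sets $A_n^d$, $n\le d$, with
$$\sum_n\chi_{A_n^d}\le N,\qquad\|f_ng_n^d\chi_{A_n^d}\|_1\ge\frac1{MN}.$$
Put $A_n^d=\emptyset$ for $n>d$. Along a subsequence of the $d$, each $\chi_{A_n^d}$ converges pointwise to some $\chi_{A_n^\infty}$, and $\sum_n\chi_{A_n^\infty}\le N$. Choose inductively $d_1<d_2<\cdots$ and $0=l_0<l_1<\cdots$ so that, for $n\le i$, the set $A_n^{d_i}$ lies in $[1,l_i]$ and agrees with $A_n^\infty$ on $[1,l_{i-1}]$.

Let $A_n=\bigcup_{i\ge n}A_n^{d_i}$. A point of $A_n\cap(l_{i-1},l_i]$ belongs to $A_n^{d_i}$ or to $A_n^\infty$. Hence $\sum_n\chi_{A_n}\le2N$.

Define $A_{kn}$ and $f_n'\in Y^{2N}$ from these sets as in Theorem 3.6. Let $g_n'$ be the weak\* limit of $(\operatorname{sgn}(f_n)|g_n^{d_i}|\chi_{A_{kn}})_{k=1}^{2N}$ along a fixed free ultrafilter in $i$. Then $\langle f_j',g_n'\rangle=\gamma_n\delta_{jn}$ with $\gamma_n\ge1/(MN)$, and (3.6) holds with $2N$ in place of $N$. So $U$ is bounded, and the finite sections of $Vy=(\gamma_n^{-1}\langle y,g_n'\rangle)_n$ have norm at most a constant times $\|y\|$. By bounded completeness $V$ maps $Y^{2N}$ into $X$, and $VU=\mathrm{Id}$. ∎

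*Remark.* In [6], Theorem 3.6(1) is stated for sequence spaces with no mention of separability, the $g_n$ being understood to be sequences. Some restriction is needed, as $X=Y=\ell_\infty$ with $S=T=\mathrm{Id}$ shows. It is enough that one of $X$, $Y$ be separable.

The case of separable $Y$ was proved above, so let $X$ be separable. Order-continuity was needed only to show that $V$ maps into $[e_n]$. Suppose $Vy\notin X$, where $y=(y_k)_{k=1}^N$, and put $z=\sum_k|y_k|$. There are successive blocks $b^i\in c_{00}$ in the unit ball of $X^*$ with $\inf_i\langle Vy,b^i\rangle>0$, and hence $\inf_i\|zG_{b^i}\|_1>0$. By Khintchine's inequality we may change signs in each $b^i$ so that $\inf_i\|z\,T^*b^i\|_1>0$. But $(T^*b^i)$ is weak\* null, so $(z\,T^*b^i)$ is weakly null in $\ell_1$. This contradicts Schur's theorem that weakly null sequences in $\ell_1$ are norm null.
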